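\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{proprs}[thm]{Properties}
\newtheorem*{exmple*}{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\ic}{IC}

\title{A Short Proof of the Lowest Weight Theorem\\ for Variations of Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
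\maketitle

\begin{abstract}
Let $\bV$ be a polarizable variation of Hodge structure, quasi-unipotent at infinity, on a smooth Zariski-open subset $U$ of a compact K\"ahler space $X$. Peters and Saito proved that $IH^k(X,\bV)\to H^k(U,\bV)$ is a morphism of mixed Hodge structures onto the lowest weight part. When $X-U$ is not a hypersurface their proof requires a theory of mixed Hodge complexes on analytic spaces. We give a short proof which needs no such theory and treats all cases at once. We also show that the lowest weight part depends only on the bimeromorphic class of the compactification.
\end{abstract}

\section*{Introduction}

Let $U$ be the complement of a normal crossing divisor in a compact K\"ahler manifold $X'$. In Deligne's theory \cite{Del71} the weight filtration of the logarithmic de Rham complex starts with the forms without poles. Hence the weight filtration of $H^k(U)$ starts with the image of $H^k(X')$. A compactification whose boundary is not a divisor has no logarithmic complex, but it can be compared with one that has.

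\begin{exmple*}
Let $U$ be a smooth compact K\"ahler surface $X$ minus a point, and let $X'$ be the blow-up of that point, with exceptional curve $E$. Then $H^2(X')=H^2(X)\oplus\Q[E]$, and $[E]$ vanishes on $U$. So $H^2(X)$ and $H^2(X')$ have the same image in $H^2(U)$, namely $W_2H^2(U)$.
\end{exmple*}

For coefficients in a variation of Hodge structure $\bV$, the role of $H^k(X)$ passes to the intersection cohomology $IH^k(X,\bV)$. The case of curves goes back to Zucker \cite{Zuc}. The general result is the following; the terminology is explained in \S\ref{sec1}.

\begin{thm*}[Peters and Saito \cite{PS}]
Let $X$ be a K\"ahler compactification, possibly singular, of a complex manifold $U$. Let $\bV$ be a polarizable variation of Hodge structure of weight $n$ on $U$, quasi-unipotent at infinity with respect to $X$.

{\rm a)} The restriction map $IH^k(X,\bV)\to H^k(U,\bV)$ is a morphism of mixed Hodge structures.

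{\rm b)} The weights of $H^k(U,\bV)$ are $\ge k+n$, and the image of this map is $W_{k+n}H^k(U,\bV)$. Projective-bimeromorphically equivalent compactifications give the same image.
\end{thm*}

The purpose of this note is to show that the argument of the example proves the theorem. Choose a blow-up $\pi:X'\to X$ such that $X'-U$ is a hypersurface. The mixed Hodge structure on $H^k(U,\bV)$ is the cohomology of a mixed Hodge module $M$ on $X'$. In \cite{PS} all of $M$ is pushed down to $X$. This calls for a category of mixed Hodge complexes in which $\pi_*M$ can live, a local \v Cech computation of its weights, and a study of the weight spectral sequences of a mapping cone \cite[\S\S4, 5]{PS}.

We push down only the first step $P$ of the weight filtration of $M$. Its cohomology maps onto $W_{k+n}H^k(U,\bV)$. As $P$ is pure, $\pi_*P$ is the sum of the intersection complex of $X$ and of terms which, like $[E]$, vanish on $U$. The restriction maps to $U$ are defined over $\Q$ in advance, so the splitting only has to respect the Hodge filtration; it need not be rational or canonical. None of the constructions just listed is needed, and neither are weight estimates for $i^!$ or $j_*$. The decomposition theorem enters only for a pure module and a projective morphism, the form in which it is already used to construct the Hodge structure on $IH^k(X,\bV)$.

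After fixing notation in \S\ref{sec1} and recalling the required facts from Saito's theory in \S\ref{sec2}, we give the proof in \S\ref{sec3}. It yields a statement about filtered vector spaces which holds for every compact $X$, K\"ahler or not. In \S\ref{sec4} we remove the word ``projective'' from b), a point left open in the introduction of \cite{PS}.

The two halves of the argument have precedents. For a normal crossing divisor in a projective manifold, Peters \cite{Pet} obtained the theorem from the first step of the weight filtration of $M$, and adjunction is used to study this step in \cite[Remark~3.8]{PS}. Summands supported on the boundary are discarded in the last paragraph of \cite[\S5]{PS}, where two compactifications are compared after the lowest weight statement has been proved. Hanamura and Saito \cite[3.4, 3.5]{HS} compare intersection cohomology with a resolution in a similar way, for algebraic varieties and constant coefficients. Our contribution is the observation that this comparison, made for $P$ and for filtered $D$-modules, gives the entire analytic theorem, including a). In the algebraic case the formalism of weights already provides a short proof, see \cite[2.2(i)]{HS} and \cite[\S3]{PS}. For Baily--Borel compactifications see also \cite[Chapter~5]{HZ}.

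\section{Perverse sheaves and restriction maps}\label{sec1}

Complex spaces are reduced. Let $U$ be a connected complex manifold of dimension $d$; if $U$ has several components, one treats each inside its own closure. A \emph{compactification} of $U$ is a compact complex space $X$ with a dense Zariski-open inclusion $j:U\into X$. A \emph{morphism of compactifications} is a holomorphic map $f:Y\to X$ which is the identity on $U$. Then $f^{-1}(U)=U$, since $U$ is closed and dense in $f^{-1}(U)$. Two compactifications are \emph{bimeromorphically equivalent} if a third one has morphisms to both, and \emph{projective-bimeromorphically equivalent} if these morphisms can be taken projective.

Let $\bV$ be a local system of $\Q$-vector spaces on $U$. It is \emph{quasi-unipotent at infinity} with respect to $X$ if, on an embedded resolution of $(X,X-U)$, its monodromies around the boundary branches are quasi-unipotent. Equivalently, its pull-back to the punctured disc $\Delta^*$ has quasi-unipotent monodromy for every holomorphic map $\Delta\to X$ sending $\Delta^*$ into $U$. Indeed, such discs lift along morphisms of compactifications, and on the resolution their monodromies are products of commuting boundary monodromies. So the condition depends only on the bimeromorphic class of $X$, and it persists when $U$ is replaced by a smaller dense Zariski-open subset of $X$.

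An \emph{extension} of $\bV[d]$ is a complex $K\in D^{\rm b}_c(X;\Q)$ with an identification $K|_U=\bV[d]$. It has a restriction map
\[
r_K:\bH^{k-d}(X,K)\longrightarrow \bH^{k-d}(U,K|_U)=H^k(U,\bV).
\]
For $K=Rj_*\bV[d]$ this is the usual identification of the two groups. For the intersection complex $K=\ic_X(\bV[d])$ of \cite{BBD} it is the map in the theorem, which we denote by
\[
r_X:IH^k(X,\bV)\longrightarrow H^k(U,\bV).
\]
The following lemma holds equally with complex coefficients.

\begin{lemma}\label{formal}
{\rm 1)} If $a:K\to K'$ is a morphism between extensions which is the identity on $U$, then $r_K=r_{K'}\circ\bH^{k-d}(a)$.

{\rm 2)} If $f:Y\to X$ is a morphism of compactifications and $K$ is an extension on $Y$, then $r_{Rf_*K}=r_K$ on $\bH^{k-d}(X,Rf_*K)=\bH^{k-d}(Y,K)$.

{\rm 3)} If $N|_U=0$, every morphism $N\to Rj_*\bV[d]$ is zero.
\end{lemma}

\begin{proof}
Restriction to $U$ is natural in the complex, which gives 1). Part 2) holds because $f^{-1}(U)=U$. For 3), adjunction gives $\Hom(N,Rj_*\bV[d])=\Hom(N|_U,\bV[d])$.
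\end{proof}

\section{Mixed Hodge modules}\label{sec2}

Pure Hodge modules are always assumed polarizable, as are the graded pieces of mixed ones. From now on $\bV$ is a polarizable variation of Hodge structure of weight $n$, quasi-unipotent at infinity with respect to $X$. We put $w=n+d$ and write $V$ for the corresponding pure Hodge module of weight $w$ on $U$ \cite[5.4.3]{Sa88}.

\begin{proprs}\label{props}
We use the following results of Saito.
\begin{itemize}
\item[A)] A mixed Hodge module $M$ on a complex space has an underlying perverse sheaf $\rat M$ and an underlying filtered $D$-module $(M,F)$, whose de Rham complex $\DR M$ is identified with $\rat M\otimes\C$. The functor $\rat$ is exact and faithful. There is a finite filtration $W$ of $M$ by mixed Hodge submodules, compatible with restriction to open sets, such that $\Gr^W_mM$ is pure of weight $m$. See \cite[5.1]{Sa88}, \cite[2.17]{Sa90}.

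\item[B)] A pure Hodge module on $X$ is a direct sum of modules with strict support $Z$, indexed by irreducible closed analytic subsets $Z\subset X$ \cite[5.1]{Sa88}. The module $V$ extends to a pure Hodge module $V_X$ of weight $w$ with strict support $X$, uniquely up to an isomorphism which is the identity on $U$. One has $\rat V_X=\ic_X(\bV[d])$. See \cite[3.21]{Sa90}.

\item[C)] Suppose that $X-U$ is a hypersurface, that is, locally the zero set of one function. Then $Rj_*\bV[d]$ is perverse and underlies a canonical mixed Hodge module $j_*V$, which restricts to $V$ on $U$. See \cite[2.11, 2.17, 3.27]{Sa90}.

\item[D)] A proper morphism $f$ induces a functor $f_*$ on the derived categories of filtered $D$-modules. It is compatible with composition and, through $\DR$, with $Rf_*$; see \cite[2.3]{Sa88}, \cite[\S2.c]{Sa90}. Let $f$ be a projective morphism of compact spaces and let $P$ be pure of weight $w$. Then $f_*(P,F)$ is strict, its cohomology modules underlie pure Hodge modules $H^if_*P$ of weight $w+i$, and there is an isomorphism
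\begin{equation}\label{eqn:dec}
f_*(P,F)\cong\bigoplus_i\,(H^if_*P,F)[-i]
\end{equation}
inducing the identity on cohomology modules. This is the decomposition theorem, that is, \cite[5.3.1]{Sa88} with Deligne's splitting criterion \cite{Del68}.
\end{itemize}
\end{proprs}

Next we recall how cohomology is filtered; compare \cite[2.14, 2.15]{Sa90}.

\begin{dfn}\label{filt}
Let $M$ be a mixed Hodge module on a compact space $X$ and put $\bH^i(X,M)=\bH^i(X,\rat M)$. The \emph{Hodge filtration} $F$ on $\bH^i(X,M)\otimes\C$ is induced by the direct image of $(M,F)$ under $X\to\mathrm{pt}$. The \emph{weight filtration} is
\begin{equation}\label{eqn:W}
W_{m+i}\bH^i(X,M)=\im\bigl(\bH^i(X,W_mM)\to\bH^i(X,M)\bigr).
\end{equation}
\end{dfn}

The definition of $F$ applies to complexes of filtered $D$-modules as well. By D), morphisms in the filtered derived category preserve $F$ on hypercohomology, and $(P,F)$ and $f_*(P,F)$ have the same filtered hypercohomology.

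\begin{rmk}\label{kaehler}
When $X$ is K\"ahler, these filtrations form a mixed Hodge structure. For intersection complexes in the normal crossing case this is the $L^2$-theory of \cite{CKS} and \cite{KK87}, together with the description of $F$ announced in \cite{KK86} and proved in \cite{Moc}. The general case reduces to this one by resolution, D) and the weight spectral sequence. The statement of the Peters--Saito theorem presupposes this existence result. In \S\ref{sec3} it serves only to call a rational map preserving $F$ and $W$ a morphism of mixed Hodge structures.

There is no freedom in \eqref{eqn:W}. For any cohomological functor $\bH^i(X,-)$ to mixed Hodge structures which takes pure weight $m$ to pure weight $m+i$, the group $\bH^i(X,W_mM)$ has weights $\le m+i$ and $\bH^i(X,M/W_mM)$ has weights $>m+i$. The long exact sequence then gives \eqref{eqn:W}.
\end{rmk}

\section{Variations of Hodge structure and the main theorem}\label{sec3}

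Let $X$ be any compactification of $U$ with respect to which $\bV$ is quasi-unipotent at infinity. Choose a projective morphism of compactifications $\pi:X'\to X$ such that $X'-U$ is a hypersurface, for instance an embedded resolution, and let $j':U\into X'$ be the inclusion. Definition~\ref{filt} puts filtrations $F$ and $W$ on
\[
IH^k(X,\bV)=\bH^{k-d}(X,V_X)\qquad\text{and}\qquad H^k(U,\bV)=\bH^{k-d}(X',j'_*V).
\]
On the first group $W$ jumps only at $k+n$. If $X$ is K\"ahler, so is $X'$, and these are the Hodge structures meant in the introduction. Thus the theorem stated there is the K\"ahler case of the following one.

\begin{thm}\label{main}
For every choice of $X'$ the following holds.

{\rm a)} The map $r_X:IH^k(X,\bV)\to H^k(U,\bV)$ preserves $F$ and $W$.

{\rm b)} One has $W_{k+n-1}H^k(U,\bV)=0$ and $W_{k+n}H^k(U,\bV)=\im r_X$. This subspace does not change if $X$ is replaced by a projective-bimeromorphically equivalent compactification.
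\end{thm}

We first show that pure extensions of $V$ lying over $X$ cannot be told apart by their images in $H^k(U,\bV)$. We write $r_P$ for $r_{\rat P}$, and use the same symbols for the complexified maps.

\begin{prop}\label{compare}
Let $f:Y\to X$ be a projective morphism of compactifications, and let $P$ be a pure Hodge module of weight $w$ on $Y$ with $P|_U=V$. In the filtered derived category there are morphisms
\[
s:(V_X,F)\to f_*(P,F),\qquad t:f_*(P,F)\to(V_X,F)
\]
which are the identity on $U$. Consequently,
\begin{equation}\label{eqn:same}
\im r_P=\im r_X\qquad\text{and}\qquad r_P(F^p)=r_X(F^p)\quad\text{for all }p.
\end{equation}
\end{prop}

\begin{proof}
As $f$ is the identity over $U$, the restriction of $H^if_*P$ to $U$ is $V$ for $i=0$ and zero otherwise. By B), the summand of $H^0f_*P$ with strict support $X$ is therefore $V_X$, and the other summands vanish on $U$. So \eqref{eqn:dec} becomes an isomorphism
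\[
f_*(P,F)\cong(V_X,F)\oplus(N,F),\qquad N|_U=0,
\]
which is the identity on $U$. Let $s$ and $t$ be the inclusion of the first summand and the projection onto it.

The maps which $s$ and $t$ induce between $IH^k(X,\bV)\otimes\C$ and $\bH^{k-d}(Y,P)\otimes\C$ preserve $F$. By parts 1) and 2) of Lemma~\ref{formal} they satisfy
\[
r_X=r_P\circ s,\qquad r_P=r_X\circ t.
\]
This proves \eqref{eqn:same} over $\C$. Since $r_P$ and $r_X$ are defined over $\Q$, their rational images agree as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $M=j'_*V$. The submodule $W_{w-1}M$ vanishes on $U$, because $V$ is pure of weight $w$. By part 3) of Lemma~\ref{formal}, the monomorphism $\rat W_{w-1}M\to Rj'_*\bV[d]$ is zero. Hence $W_{w-1}M=0$, and
\[
P:=W_wM
\]
is pure of weight $w$ with $P|_U=V$.

By part 1) of Lemma~\ref{formal}, $r_P$ is the map $\bH^{k-d}(X',P)\to\bH^{k-d}(X',M)$ induced by the inclusion $P\subset M$. So it preserves $F$, and since $w+(k-d)=k+n$, formula \eqref{eqn:W} reads
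\[
W_{k+n-1}H^k(U,\bV)=0,\qquad W_{k+n}H^k(U,\bV)=\im r_P.
\]
Proposition~\ref{compare}, applied to $\pi$ and $P$, now gives
\[
\im r_X=W_{k+n}H^k(U,\bV),\qquad r_X(F^p)=r_P(F^p)\subset F^p.
\]
As the only weight of $IH^k(X,\bV)$ is $k+n$, this proves a) and the first sentence of b).

Finally, let $Y\to X$ and $Y\to X_1$ be projective morphisms of compactifications. Proposition~\ref{compare} with $P=V_Y$ gives $\im r_X=\im r_Y=\im r_{X_1}$.
\end{proof}

\section{Bimeromorphic invariance}\label{sec4}

The proof of the main theorem is complete. To extend its last assertion to non-projective morphisms we use the standard device of dominating them by projective ones. Hironaka's Chow lemma \cite[Corollary~2]{Hir} states that for a bimeromorphic morphism $f:Z\to X$ of irreducible compact complex spaces there are an irreducible compact space $Y$ and a bimeromorphic morphism $g:Y\to Z$ such that $f\circ g$ is projective.

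\begin{thm}\label{bimero}
The subspace $W_{k+n}H^k(U,\bV)=\im r_X$ and the filtration $r_X(F^\bullet)$ on its complexification depend only on the bimeromorphic equivalence class of $X$. In particular, bimeromorphically equivalent K\"ahler compactifications define the same lowest weight part, with the same Hodge structure.
\end{thm}

\begin{proof}
It suffices to compare $r_Z$ and $r_X$ for a morphism of compactifications $f:Z\to X$. Choose $g:Y\to Z$ as above and put $h=f\circ g$. An $h$-ample line bundle is $g$-ample, so $g$ is projective too. Let $U_0\subset U$ be a dense Zariski-open subset of $X$ over which $h$ is an isomorphism. Then $g$ and $h$ are projective morphisms of compactifications of $U_0$. The variation $\bV|_{U_0}$ is quasi-unipotent at infinity by \S\ref{sec1}, and by B) its extensions with strict support $X$ and $Z$ are again $V_X$ and $V_Z$. Let $P$ be its extension with strict support $Y$.

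Proposition~\ref{compare}, with $U_0$ in place of $U$, provides morphisms $s_g,t_g$ for $g$ and $s_h,t_h$ for $h$. Using $h_*=f_*g_*$ we form
\[
s=f_*(t_g)\circ s_h:(V_X,F)\to f_*(V_Z,F),\qquad
t=t_h\circ f_*(s_g):f_*(V_Z,F)\to(V_X,F).
\]
On $U$ the morphisms $\DR s$ and $\DR t$ are endomorphisms of the shifted local system $\bV\otimes\C[d]$. They are the identity on the dense subset $U_0$, hence on all of $U$. Lemma~\ref{formal} gives $r_X=r_Z\circ s$ and $r_Z=r_X\circ t$ as maps to $H^k(U,\bV)\otimes\C$. Therefore $\im r_Z=\im r_X$ and $r_Z(F^p)=r_X(F^p)$.

If $X$ is K\"ahler, $r_X$ is a morphism of mixed Hodge structures and so is strict for $F$ \cite[2.3.5]{Del71}. Thus $r_X(F^\bullet)$ is the Hodge filtration of $W_{k+n}H^k(U,\bV)$.
\end{proof}

\end{document}
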